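# First-order density-wave transition of half-filled lattice fermions coupled to an optical cavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the half-filled square-lattice Hubbard model with hopping $t$, onsite repulsion $U$ and a cavity-mediated checkerboard interaction $V$ at temperature $T$. Paramagnetic dynamical mean-field theory predicts a first-order transition from a Mott insulator to a density wave. We treat the two-dimensional model without approximation. We prove that the sublattice imbalance jumps whenever $U\ge 9t+16T$, and that it jumps from exactly zero whenever $U\ge 30t+10T$. The transition never lies below $V=U$, and at strong coupling antiferromagnetic correlations reverse the sign of the shift found in the paramagnetic approximation. We derive the strong-coupling asymptotics of the phase boundary and of both edges of the zero-temperature coexistence region. Finally, for small $t/U$ we show that the first-order onset extends from $T=0$ to a unique tricritical point.

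## I. Introduction

Photon exchange through a pumped optical cavity couples all atoms of a quantum gas to each other [1]. In a lattice, this interaction favors a checkerboard density wave (DW), while onsite repulsion favors a Mott insulator (MI). For bosons, the competition produces metastability in both theory [2] and experiment [3]. Cavity-induced density order has also been observed in Fermi gases [4].

Souza, Xu and Hofstetter [5] asked whether the fermionic MI-DW transition is of first order. Using paramagnetic real-space dynamical mean-field theory (RDMFT), they found hysteresis at half filling and a transition close to the atomic-limit line. That calculation assumes a local self-energy and omits intersite spin correlations.

Related work treats dissipative steady states [6] and the order of superradiant transitions in spin models [7]. For nearest-neighbor repulsion, the analogous boundary has been expanded perturbatively [8], and the atomic limit has a mean-field tricritical point [9]. Without the cavity, rigorous results include the Kubo-Kishi bound on the charge response [10], Grover's proof of a Mott gap for $U>8(1+\sqrt2)t$ [11], and Miyao's comparison of Hubbard and Heisenberg thermodynamics [12]. To our knowledge, the order of the transition in the model of Ref. [5] has not been established for $t>0$.

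Here we prove a first-order transition in a region that contains the entire Mott side of the low-temperature phase diagram of Ref. [5]. Section II defines the model, and Sec. III derives bounds on its free energy. The results are stated and proved in Sec. IV, and Sec. V lists what remains open.

## II. Half-filled Hubbard model with cavity-mediated interactions

Consider a periodic $L\times L$ lattice with $L$ even and $N=L^2$ sites. Set $\eta_i=(-1)^{i_x+i_y}$ and $q_i=n_{i\uparrow}+n_{i\downarrow}-1$. At chemical potential $U/2$, which fixes half filling, the Hamiltonian of Ref. [5] is, up to a constant,

$$H=H_0-\frac{NV}{2}\Theta^2,\qquad H_0=K+\frac U2\sum_i q_i^2,\qquad \Theta=\frac1N\sum_i\eta_iq_i. \tag{1}$$

Here $K=-t\sum_{\langle ij\rangle\sigma}(c^\dagger_{i\sigma}c_{j\sigma}+\mathrm{h.c.})$ and $t,U,V>0$. In the notation of Ref. [5], $U=U_s$ and $V=N_sU_l$. We write $\beta=1/T$.

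We use two free energies per site, both in the limit $L\to\infty$. The first, $f(h)$, belongs to $H_h=H_0-hN\Theta$. It is even and concave, and its right derivative defines the density response $m(h)=-f'(h)$. The second, $g(\theta)$, is the minimum of $(\langle H_0\rangle-T\times\text{entropy})/N$ over all states with $\langle\Theta\rangle=\theta$. It is even, convex and continuous, and

$$f(h)=\min_\theta[g(\theta)-h\theta],\qquad g(0)=f(0),\qquad g(1)=U/2.$$

The static decoupling of an attractive infinite-range interaction is exact in the thermodynamic limit [13]. For Eq. (1), this theorem states that the free energy per site is

$$F(V)=\min_h\Phi_V(h)=\min_\theta\Big[g(\theta)-\frac V2\theta^2\Big],\qquad \Phi_V(h)=f(h)+\frac{h^2}{2V}. \tag{2}$$

The minimizers are related by $h=V\theta$. Equation (2) extends to $T=0$ because the entropy per site is at most $\ln4$.

We call a minimizer $\theta\ge0$ an equilibrium imbalance. Where it is unique, $\langle\Theta^2\rangle\to\theta^2=-2F'(V)$. By Eq. (2), minimizers are nondecreasing in $V$ and tend to 1 as $V\to\infty$, and limits of minimizers are minimizers.

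The onset $V_c$ is the largest $V$ at which $\theta=0$ is a minimizer. A transition is of first order if two different equilibrium imbalances coexist, so that $F$ has a kink.

## III. Free-energy bounds in a staggered potential

The first bound is the Gaussian domination of Kubo and Kishi [10], whose short derivation we recall. Completing the square gives

$$H_h+\frac{Nh^2}{2U}=K+\frac U2\sum_i\Big(q_i-\frac{\eta_ih}{U}\Big)^2.$$

Apply the Trotter formula and write each square as a Gaussian average over an imaginary field. The partition function becomes an average of $e^{i\varphi}\zeta^2$, where the phase $\varphi$ is real and proportional to $h$. The factor $\zeta$ is the $h$-independent trace for one spin species, with the fields coupled to $n_{i\sigma}-\frac12$.

Complex conjugation and the map $c_i\to\eta_ic_i^\dagger$ both reverse these fields, so $\zeta$ is real. Dropping the phase therefore gives an upper bound on the partition function:

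$$f(h)\ge f(0)-\frac{h^2}{2U},\qquad\text{hence}\qquad g(\theta)\ge g(0)+\frac U2\theta^2. \tag{3}$$

The second bound concerns the kinetic energy of an arbitrary state. Let $\rho_\pm$ be the site-averaged probability that $\eta_iq_i=\pm1$. Then $\theta=\rho_+-\rho_-$, and the onsite energy per site is $UD/2$ with $D=\rho_++\rho_-$.

Following Langer and Mattis [14], we condition on the positions of the down spins. The one-body density matrix $\Gamma$ of the up spins obeys $\Gamma^2\le\Gamma$, so the sum over the four neighbors of $i$ satisfies

$$\sum_{j\sim i}|\Gamma_{ij}|\le2\sqrt{\Gamma_{ii}(1-\Gamma_{ii})}.$$

Average this separately over configurations with $n_{i\downarrow}=0$ and $n_{i\downarrow}=1$. By the Cauchy-Schwarz inequality, the result is at most $2(\sqrt{w_0w_\uparrow}+\sqrt{w_\downarrow w_2})$, where the $w$ are the probabilities of the four states of site $i$. Adding the down-spin term and applying Cauchy-Schwarz to the sums over spins and sites gives

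$$\frac{|\langle K\rangle|}{N}\le2\sqrt2\,t\sqrt{1-D}\,\big(\sqrt{\rho_+}+\sqrt{\rho_-}\big)\le4t\sqrt{D(1-D)}. \tag{4}$$

By subadditivity, the entropy per site is at most $\ln2$ plus the binary entropy of $D$. The latter is at most $2\ln2\,\sqrt{D(1-D)}$ [15]. Hence, for $\theta\ge0$,

$$g(\theta)\ge\min_{\theta\le D\le1}\Big[\frac U2D-\lambda\sqrt{D(1-D)}\Big]-T\ln2,\qquad\lambda=4t+2T\ln2. \tag{5}$$

These bounds cannot exclude a very small imbalance for $V>U$. That requires a stronger bound on $m(h)$ that is linear in $h$ and uniform in the volume and as $T\to0$, with no assumption on the spin state. In Appendix A we prove, for $U\ge30t$, $0\le h<U/10$ and all $T$, that

$$m(h)\le m_{\rm at}(h)+500\Big(1+\frac{8T}U\Big)\frac{t^2h}{U^3},\qquad m_{\rm at}(h)=\frac{\sinh\beta h}{e^{\beta U/2}+\cosh\beta h}. \tag{6}$$

Finally, we need $f$ at strong coupling. Let $P_b$ project onto the spin singlet of two singly occupied sites joined by the bond $b$. Let $f_{\rm H}(J,T)$ be the free energy per site of the spin-$\frac12$ Heisenberg model $-J\sum_bP_b$. For $h\ge0$, put $\delta=|h-U/2|$. Appendix B shows that, for $T\le t$ and small $t/\delta$,

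$$f(h)=O\Big(\frac{t^3}{\delta^2}\Big)+\begin{cases}f_{\rm H}(J_h,T),&h<U/2,\\ -\delta-2t^2/\delta,&h>U/2,\end{cases}\qquad J_h=\frac{4t^2U}{U^2-4h^2}. \tag{7}$$

All implied constants in this paper are absolute.

At $T=0$ we have $f_{\rm H}=-2pJ$, where $p$ is the ground-state singlet probability per bond. Take a product of the states $\cos\alpha\,|{\uparrow\downarrow}\rangle-\sin\alpha\,|{\downarrow\uparrow}\rangle$ on a dimer covering, with the even site written first. It gives $p\ge\frac12+\frac18\sin2\alpha-\frac3{16}\sin^22\alpha$, and hence $p\ge25/48$. The quantum Monte Carlo value is $p\approx0.5847$ [16]; it enters none of the proofs.

## IV. Results and discussion

The equilibrium phase diagram of Eq. (1) has the following properties.

1) For all $U$, $t$ and $T$, the onset satisfies $V_c\ge U$.

2) If $U\ge9t+16T$, there is a first-order transition at some $V_1\ge V_c$, where the imbalance jumps across $1/2$. For $U=12t$ and $T=0.02t$, it jumps from below $0.25$ to above $0.85$, and
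$$12t\le V_c\le V_1<12.8t. \tag{8}$$

3) If $U\ge30t+10T$, then $V_1=V_c$, and the imbalance jumps from exactly $0$ to above $0.7$.

4) For small $t/U$ and $T\le t$, the jump has size $1-O(t^2/U^2)$ and occurs at
$$V_c=U-\frac{8t^2}U-2f_{\rm H}\Big(\frac{4t^2}U,T\Big)+O\Big(\frac{t^3}{U^2}\Big). \tag{9}$$
At $T=0$, the function $\Phi_V$ has a local minimum at some $h\ne0$ for $V>V_-$ and none for $V<V_-$. It has a local minimum at $h=0$ for $V<V_+$ and not for $V>V_+$. These edges of the coexistence region are
$$V_-=\frac U2+\frac32(2Ut^2)^{1/3}\big[1+O\big((t/U)^{1/6}\big)\big],\qquad V_+=\frac{U^3}{64p\,t^2}\big[1+O(t/U)\big]. \tag{10}$$

5) For small $t/U$, there is a temperature $T_*=U/(2\ln2)+O(t^2/U)$ such that the onset is of first order for $0\le T<T_*$ and continuous for $T\ge T_*$. At the tricritical point, $V_c=3T_*+O(t^2/U)$.

Statement 1 follows at once from Eqs. (2) and (3), so it is a corollary of Ref. [10]. We prove the others in order.

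**Jump at intermediate coupling.** Define $G(\theta)=g(\theta)-U\theta^2/2$, so that equilibrium minimizes $G(\theta)-(V-U)\theta^2/2$. We bound $G$ from above at two points and show that it is larger at $\theta=1/2$, which lies between them.

Let $\varepsilon=-2t(\cos k_x+\cos k_y)$ and $E=\sqrt{\varepsilon^2+U^2/4}$. An overline denotes the Brillouin-zone average, so $\overline{\varepsilon^2}=4t^2$ and $\overline{\varepsilon^4}=36t^4$. Fill the lower band of free up spins in the staggered potential $h=U/2$. Their density is $(1+\eta_i\theta_0)/2$, where Jensen's inequality gives

$$\theta_0=\overline{U/(2E)}\ge\frac U{\sqrt{U^2+16t^2}}.$$

Put the down spins either in the same state or in its translate by one site. The first choice has $\theta=\theta_0$ and $D=(1+\theta_0^2)/2$. The second has $\theta=0$ and $D=(1-\theta_0^2)/2$. Both yield the same bound,

$$G(0),\,G(\theta_0)\le-\overline{\varepsilon^2/E}+\frac U4(1-\theta_0^2)\le\frac U2-\overline E\le-B,\qquad B=\frac{8t^2}{U+\sqrt{U^2+36t^2}}. \tag{11}$$

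The second step uses $1-\theta_0^2\le2(1-\theta_0)$. The third is Jensen's inequality for $E-U/2=\varepsilon^2/(E+U/2)$ with weight $\varepsilon^2$.

It follows that a value $0<\theta<\theta_0$ with $G(\theta)>-B$ is never an equilibrium imbalance. It loses to $0$ if $V\le U$ and to $\theta_0$ if $V\ge U$.

For the lower bound, set $x=\theta(1-\theta)$ and $\rho=\rho_-$, so that $D=\theta+2\rho$. Then

$$(1-D)\rho_+\le x+(1-3\theta)\rho,\qquad (1-D)\rho_-\le(1-\theta)\rho.$$

For $\theta\ge1/3$, the first expression is at most $x$. For $1/4\le\theta<1/3$, the tangent bound on the square root gives $\sqrt{8(1-D)\rho_+}\le\sqrt{8x}+\rho$. Inserting this in Eq. (4) and minimizing over $\rho\ge0$, we obtain

$$G(\theta)\ge\frac U2x-t\sqrt{8x}-\frac{2t^2(1-\theta)}{U'}-T\ln4, \tag{12}$$

with $U'=U$ for $\theta\ge1/3$ and $U'=U-t$ for $1/4\le\theta<1/3$. In particular,

$$G(1/2)+B\ge\Big[\frac U8-\sqrt2\,t-\frac{t^2}U+B\Big]-T\ln4.$$

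At $U=9t$ we have $B>0.4037t$, and the bracket exceeds $0.003t$. For $U\ge9t$, its derivative in $U$ exceeds

$$\frac18-\frac B{\sqrt{U^2+36t^2}}>0.0876>\frac{\ln4}{16}.$$

Also $\theta_0>0.9$. Thus $\theta=1/2$ is never a minimizer when $U\ge9t+16T$. The imbalance rises from 0 towards 1 as $V$ increases, so it must jump across $1/2$.

Now take $t=1$, $U=12$ and $T=0.02$. Then $B>0.3147$ and $\theta_0^2\ge0.9$. With $\sqrt{8x}\le4x+\frac12$, Eq. (12) gives

$$G(\theta)\ge2\theta(1-\theta)-\tfrac2{11}(1-\theta)-0.528.$$

This concave function exceeds $-0.301$ at $\theta=0.25$ and at $\theta=0.85$, so the whole interval is excluded.

At $V_1$ there is therefore a minimizer $\theta<1/4$. Equations (3) and (4) give $G(\theta)\ge g(0)\ge3-\sqrt{13}-0.028>-0.634$. Comparing this minimizer with $\theta_0$ yields

$$\tfrac12(V_1-12)\big(0.9-\tfrac1{16}\big)\le0.634-0.3147.$$

Hence $V_1<12.8$, which completes statement 2.

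**Direct MI-DW transition.** By Eq. (2), an imbalance $\theta$ is never a minimizer if

$$g(\theta)>(1-\theta^2)g(0)+\theta^2g(1). \tag{13}$$

We verify this for $0<\theta\le0.7$. The hypothesis $U\ge30t+10T$ implies $\lambda\le0.1387U$ and $T\ln2\le0.0694U$. Equation (5) then gives

$$g(1)-g(0)\le\frac U2+T\ln2+\frac{\lambda^2}{2U}<0.58U. \tag{14}$$

For $0\le h<U/10$, convexity of $\sinh$ gives $m_{\rm at}(h)\le5e^{-4}h/U$. Since $30t/U\le1-10T/U$, the second term of Eq. (6) is at most $5h/(9U)$. Together, $m(h)\le2h/(3U)$.

For $0<\theta\le0.1$, integration up to $h=U\theta$ yields

$$g(\theta)\ge f(U\theta)+U\theta^2\ge g(0)+\tfrac23U\theta^2.$$

With Eq. (14), this proves Eq. (13) in that range.

For $0.1\le\theta\le0.7$, the bracket in Eq. (5) increases with $D$, so its minimum is at $D=\theta$. The uniform mixture of singly occupied configurations gives $g(0)\le-T\ln2$. Using $\sqrt x\le\frac53x+0.15$, the left side of Eq. (13) exceeds the right side by at least

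$$\frac U2x-\lambda\sqrt x-\theta^2T\ln2\ge U\big[0.2688\,\theta(1-\theta)-0.0209-0.0694\,\theta^2\big].$$

The last bracket is concave and exceeds $0.001$ at both endpoints. This proves statement 3. Below $V_c$, the free energy is that of the ordinary Hubbard model, whose ground state has a charge gap in this regime [11].

**Phase boundary and coexistence region.** Let $T\le t$ and let $t/U$ be small. Statement 1 and Eq. (14) give $U\le V_c\le2[g(1)-g(0)]=U+O(t)$. By statement 3, $\Phi_{V_c}$ is minimized both at $0$ and at some $h>0.7U$.

For $h\ge0.7U$, Eq. (7) reads

$$\Phi_V(h)=\frac{U-V}2+\frac{(h-V)^2}{2V}-\frac{2t^2}{h-U/2}+O\Big(\frac{t^3}{U^2}\Big).$$

The third term has slope $O(t^2/U^2)$. At $V=V_c$, the minimum is therefore $(U-V_c)/2-4t^2/U+O(t^3/U^2)$. Equating it to $f(0)$ proves Eq. (9).

Concavity places $m(h)$ between two difference quotients of $-f$. With step $\sqrt{t\delta}$, Eq. (7) gives, for $h=U/2+\delta$,

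$$1-m(h)=\frac{2t^2}{\delta^2}\Big[1+O\big(\sqrt{t/\delta}\big)\Big]. \tag{15}$$

This holds for $\delta\ge C_1t$, where we fix $C_1$ so large that the bracket is at least $1/2$. Every local minimum of $\Phi_V$ satisfies $h/V=m(h)$, so the jump has size $1-O(t^2/U^2)$.

Conversely, if $h/V<m(h)$ for some $h>0$, then $\Phi_V$ decreases there and has a local minimum further right. Thus $V_-=\inf_{h>0}h/m(h)$, as in the general analysis of Ref. [7]. For $h-U/2=\delta\ge C_1t$,

$$\frac h{m(h)}=\frac U2+\delta+(U+2\delta)\frac{t^2}{\delta^2}\Big[1+O\big(\sqrt{t/\delta}\big)\Big].$$

The infimum over this range is approached at $\delta\simeq(2Ut^2)^{1/3}$ and has the value stated in Eq. (10).

Smaller fields give larger ratios when $t/U$ is small. Put $c=C_1^{-2}$.

- For $(1-c/2)U/2\le h\le U/2+C_1t$, monotonicity gives $m\le1-c$. Then $h/m$ exceeds $U/2$ by a fixed fraction of $U$.
- For $U/10\le h\le(1-c/2)U/2$, Eq. (7) at $T=0$ and concavity give $m=O(t^2/U^2)$.
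- For $h<U/10$, we showed above that $h/m\ge3U/2$.

This proves the formula for $V_-$.

For the other edge, Appendix A shows that at $T=0$ and $0\le h<U/10$,

$$m(h)=\frac{64\,Ut^2h}{(U^2-4h^2)^2}\big[p+O(t/U)\big]. \tag{16}$$

The error is uniform as $h\to0$. The sign of $\Phi_V'(h)=h/V-m(h)$ at small $h$ then gives $V_+$, completing statement 4. Statement 5 is proved in Appendix C.

**Comparison with RDMFT.** At $T=0.02t$, statement 2 applies for $U\ge9.32t$. This includes the whole range $U>10.3t$ identified as Mott insulating in Ref. [5], and confirms the existence of the jump predicted there.

The position of the jump differs. Reference [5] reports $V=11.6t$ at $U=12t$, which Eq. (8) excludes for the full model. The reason is visible in Eq. (9), which at $T=0$ becomes

$$V_c=U+(16p-8)\frac{t^2}U+O\Big(\frac{t^3}{U^2}\Big).$$

The coefficient is at least $1/3$, and it is about $1.36$ for the Monte Carlo value of $p$. Inserting instead the uncorrelated value $p=1/4$ gives $U-4t^2/U$. At $U=12t$ this is $11.67t$, close to the RDMFT result. The sign of the shift is thus set by nearest-neighbor spin correlations, which do not require long-range magnetic order.

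## V. Conclusion

We have proved that the half-filled cavity Hubbard model has a first-order density-wave transition for $U\ge9t+16T$, and a direct MI-DW jump for $U\ge30t+10T$. At strong coupling, we located this jump, the limits of local stability of both phases, and the tricritical point.

The thresholds 9 and 30 are sufficient conditions and are unlikely to be sharp. Between them, we have not excluded a weakly modulated phase just before the jump. At $U=12t$ and $T=0.02t$, such a phase would be confined to $\theta<0.25$ and $12t\le V<12.8t$. Weak coupling, quarter filling and nonthermal effects of cavity loss are not treated.

## Appendix A: Density response from doublon-holon loops

An expansion in paths of doublon and holon segments, with the same constant $1+\sqrt2$ as below, appears in Grover's proof of the Mott gap [11]. We use closed loops in a staggered potential and pair each with its charge conjugate. The pairing is analogous to the sum over spin orientations of a loop used by Aizenman and Lieb [17].

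Work at finite $L$ and $T>0$, with $Z=\operatorname{Tr}e^{-\beta H_h}$. Represent empty and doubly occupied sites by bosons $e_i$ and $d_i$, and singly occupied sites by fermions $\psi_{i\sigma}$, with one such particle per site [18]. Substituting $c_{i\sigma}=e_i^\dagger\psi_{i\sigma}+\sigma\psi^\dagger_{i,-\sigma}d_i$ gives

$$K=-t\sum_{(i,j)}\Big[(e_j^\dagger e_i-d_j^\dagger d_i)\sum_\sigma\psi^\dagger_{i\sigma}\psi_{j\sigma}+d_i^\dagger e_j^\dagger\Delta_{ij}+d_ie_j\Delta_{ij}^\dagger\Big]. \tag{A1}$$

The sum runs over ordered pairs of neighbors, and $\Delta_{ij}=\psi_{i\downarrow}\psi_{j\uparrow}-\psi_{i\uparrow}\psi_{j\downarrow}=\Delta_{ji}$. Each term either moves one charge (a hop, of norm $t$) or creates or annihilates a doublon-holon pair (a turn, of norm $\sqrt2\,t$).

Expand $Z$ in its absolutely convergent Dyson series in $K$. The charged sites form closed loops in space and periodic imaginary time. We traverse doublon segments forward and holon segments backward. Each loop has an even number $n$ of vertices, because the lattice is bipartite, and an even number $k$ of turns. Its number of hops is therefore even.

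Exchange $d$ and $e$ along a single loop $\gamma$. By Eq. (A1), all fermion operators are unchanged, and the signs from the hops cancel. Only the factor $e^{h\ell}$ changes, to $e^{-h\ell}$. Here $\ell$ is the sum of the segment durations weighted by $\eta_iq_i$, so $|\ell|$ is at most the total duration $|\gamma|$.

Let $A(\gamma)e^{h\ell}$ be the total weight of all terms containing $\gamma$, divided by $Z$. Particle-hole conjugation combined with a translation shows that $\langle\Theta\rangle=\langle q_0\rangle$. Hence

$$\langle\Theta\rangle=\sum_\gamma2A(\gamma)\sinh h\ell. \tag{A2}$$

The sum includes the time integrals and runs over loops with a doublon at site $0$ at time $0$.

The amplitudes can have either sign, so we bound them after resummation. Between consecutive vertex times, $\gamma$ occupies a fixed set $X$ of sites with fixed charges. Every vertex on a bond touching $X$ belongs to $\gamma$. Summing over all other vertices in an interval of length $\tau$ therefore gives $\Pi e^{-\tau H^X}$. Here $\Pi$ projects onto the prescribed charges, and $H^X$ is $H_h$ without the hopping on bonds touching $X$.

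The removed hopping has zero mean in the Gibbs state of $H^X$. The Peierls-Bogoliubov inequality thus gives $\operatorname{Tr}e^{-\beta H^X}\le Z$, and so

$$\operatorname{Tr}\Pi e^{-\beta H^X}\le Z\prod_{i\in X}\frac{e^{-\beta(U/2-h\eta_iq_i)}}z,\qquad z=2+2e^{-\beta U/2}\cosh\beta h.$$

Apply Hölder's inequality for traces, with exponent $\beta/\tau$ for each interval and the operator norm for each vertex. The powers of $Z$ add up to one and cancel the normalization, leaving

$$|A(\gamma)|\le t^n2^{k/2}e^{-U|\gamma|/2}z^{-|\gamma|/\beta}. \tag{A3}$$

The loop with $n=0$ has $\ell=|\gamma|=\beta$ and contributes at most $m_{\rm at}(h)$. For the others, use $z\ge1$ and, for $0\le h\le U/10$,

$$2|\sinh h\ell|\,e^{-U|\gamma|/2}\le\frac{10h}Ue^{-a|\gamma|},\qquad a=\frac{2U}5.$$

Cut at its root, a loop is specified by a closed lattice walk, the types of its $n$ vertices, and $n+1$ durations $\tau_j$. The types fix the time directions $\sigma_j=\pm1$, and closure requires $\sum_j\sigma_j\tau_j\in\beta\mathbb Z$. We drop all other constraints. By Poisson summation, the integral of $e^{-a|\gamma|}$ over the durations is then

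$$T\sum_{\omega\in2\pi T\mathbb Z}\prod_{j=0}^n\frac1{a-i\sigma_j\omega}\le\frac T{a^{n-2}}\sum_\omega(a^2+\omega^2)^{-3/2}\le\frac1{a^n}\Big(\frac Ta+\frac1\pi\Big).$$

The sum of $2^{k/2}$ over vertex types with even $k$ is

$$\tfrac12\big[(\sqrt2+1)^n+(\sqrt2-1)^n\big]\le0.515\,(1+\sqrt2)^n.$$

For $n<L$, there are $\binom n{n/2}^2\le2\cdot4^n/(\pi n)$ closed walks. For $n\ge L$ there are at most $4^n$, which give a geometric tail that vanishes as $L\to\infty$. Summing over even $n\ge2$, we obtain

$$m(h)-m_{\rm at}(h)\le\frac{10h}U\Big(\frac1\pi+\frac{5T}{2U}\Big)\frac{0.515}\pi\ln\frac1{1-r},\qquad r=\Big[\frac{10(1+\sqrt2)t}U\Big]^2.$$

For $U\ge30t$ we have $r\le0.648(30t/U)^2$, and convexity bounds the logarithm by $1.045(30t/U)^2$. This proves Eq. (6). The limits $L\to\infty$ and $T\to0$ are taken after integrating over an arbitrary interval of $h$.

To derive Eq. (16), let $T\to0$ at fixed $L$. Loops with $n\ge4$ contribute $O(t^4h/U^5)$. Loops with no vertex or with two hops have duration $\beta$, and their contribution vanishes. What remains is a doublon-holon pair living for a time $\tau$ on one of the four bonds $b$ at the origin. It has $\ell=2\tau$ and integration measure $\tau\,d\tau$.

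Take $X=b$. The pair vertices commute with the Hamiltonian of the other sites, and their product is $2t^2P_b$. Therefore

$$A(\gamma)=2t^2e^{-U\tau}v(\tau),\qquad v(\tau)=Z^{-1}\operatorname{Tr}\big[e^{-(\beta-\tau)H_h}e^{-\tau H^X}P_b\big].$$

We have $v(0)=\langle P_b\rangle$, and Hölder's inequality gives $|v'|\le\|H_h-H^X\|=O(t)$. Appendix B shows that $\langle P_b\rangle=p+O(t/U)$ as $L\to\infty$. Equation (16) now follows from Eq. (A2) and

$$\int_0^\infty2\tau e^{-U\tau}\sinh(2h\tau)\,d\tau=\frac{8Uh}{(U^2-4h^2)^2}.$$

## Appendix B: Free energy at strong coupling

We use the standard strong-coupling rotation [19] and keep track of its remainder; compare Ref. [12].

Let $Q_i$ project onto the lowest onsite level of $H_h$. This is $q_i=0$ for $h<U/2$ and $q_i=\eta_i$ for $h>U/2$. Let $H_{\rm at}$ be the onsite Hamiltonian measured from that level. Then $H_{\rm at}\ge\delta M$, where $M=\sum_i(1-Q_i)$.

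For a bond $b=\langle ij\rangle$, let $K_b$ be its hopping term, $H_b$ the part of $H_{\rm at}$ on its two sites, and $Q_b=Q_iQ_j$. Since $Q_bK_bQ_b=0$, we can define

$$K_b'=K_bQ_b+Q_bK_b,\qquad K_b''=(1-Q_b)K_b(1-Q_b),\qquad S_b=H_b^{-1}K_bQ_b-\mathrm{h.c.}$$

Each $S_b$ has norm $O(t/\delta)$. The sums over bonds obey $K=K'+K''$ and $[S,H_{\rm at}]=-K'$. Taylor's formula gives

$$e^S(H_{\rm at}+K)e^{-S}=H_{\rm at}+K''+[S,K''+\tfrac12K']+O(Nt^3/\delta^2).$$

The remainder is bounded in norm by double commutators with $S$, to which only overlapping bonds contribute.

Consider a term $Y=[S_b,K''_{b'}+\frac12K'_{b'}]$, and let $Q$ be the product of the $Q_i$ on $b\cup b'$. If $b\ne b'$, then $QYQ=0$, because the occupation of an end site changes exactly once. If $b=b'$,

$$QYQ=-Q_bK_bH_b^{-1}K_bQ_b=\begin{cases}-\Big(\dfrac{2t^2}{U-2h}+\dfrac{2t^2}{U+2h}\Big)P_b=-J_hP_b,&h<U/2,\\[2mm] -(t^2/\delta)\,Q_b,&h>U/2.\end{cases}$$

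Call the sum of these terms $H_{\rm eff}$. For the rest, use $\|Y\|=O(t^2/\delta)$ and

$$\pm(Y-QYQ)\le\|Y\|\big[\xi+(1+\xi^{-1})(1-Q)\big],\qquad\xi=t/\delta.$$

Since also $\pm K''\le CtM$, the rotated Hamiltonian lies between the two operators

$$H_{\rm at}+H_{\rm eff}\pm C\big(tM+Nt^3/\delta^2\big),$$

where $C$ is an absolute constant. Both conserve every $q_i$.

Let $Z_{\rm eff}$ be the partition function of $H_{\rm eff}$ in the sector $M=0$. In any other charge configuration its partition function is at most $Z_{\rm eff}$, because excited sites only remove nonpositive bond terms and spin states. For $Ct\le\delta/2$, summing over these configurations costs at most a factor $(1+3e^{-\beta\delta/2})^N$.

For $T\le t$, this changes the free energy per site by $O(Te^{-\delta/(2T)})=O(t^3/\delta^2)$. Restoring the lowest onsite energy, $0$ or $-\delta$, proves Eq. (7).

For $h\le U/10$, now add a source $\nu\sum_bP_b$ with $|\nu|\le t^2/U$. The rotation changes it by $O(Nt^3/U^2)$. The ground-state energy per site is thus $-2p_L(J_h-\nu)+O(t^3/U^2)$, where $p_L\to p$ is the finite-volume Heisenberg singlet probability. Concavity in $\nu$, with difference quotients at $\nu=\pm t^2/U$, gives $\langle P_b\rangle=p_L+O(t/U)$.

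## Appendix C: Tricritical point

For $t\le U/60$, statement 3 covers $T\le U/20$. For higher temperatures, set $u=\beta h$, $y=u^2$ and $w=e^{\beta U/2}\in[1,e^{10}]$.

The cluster expansion in the hopping converges for small $\beta t$ [20]. In a fixed complex neighborhood of the region $|u|\le4$, $1\le w\le e^{10}$, the atomic partition function has no zeros. A connected set of $n$ bonds therefore has activity at most $(Ct/U)^n$ there, and the Kotecký-Preiss criterion holds uniformly for small $t/U$. The first order in $t$ vanishes. Hence $\beta f$ is analytic and differs from its atomic value by $O(t^2/U^2)$, as does each fixed derivative in $u$ and $w$.

The ratio $R=m/u$ is an analytic function of $y$. At $t=0$,

$$R=\frac{\sinh u}{u(w+\cosh u)},\qquad\partial_y\ln R=\frac{\coth u-1/u}{2u}\,\frac{w-W(u)}{w+\cosh u},\qquad W(u)=\frac{\sinh u\cosh u-u}{u\cosh u-\sinh u}.$$

For $k\ge1$, the coefficients of $u^{2k+1}/(2k+1)!$ in the numerator and denominator of $W$ are $4^k$ and $2k$. Therefore $W>2$ for $u>0$, and $W=2+y/5+O(y^2)$.

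For small $t/U$, the quantity

$$\kappa=\partial_y\ln R\big|_{y=0}=\frac16-\frac1{2(1+w)}+O(t^2/U^2)$$

is strictly increasing in $w$. It has a single zero $w_*=2+O(t^2/U^2)$, which defines $T_*$. Let $\chi=m'(0)=\beta R(0)$.

If $T<T_*$, then $\kappa>0$, so $f(0)-f(h)>\chi h^2/2$ for small $h\ne0$. It follows that $V_c<1/\chi$. For $V$ near $V_c$, the function $\Phi_V$ is then strictly convex in a fixed neighborhood of $h=0$. Nonzero minimizers cannot approach $0$, and the onset is of first order.

If $T\ge T_*$, then $\kappa\le0$ and $w\le2+O(t^2/U^2)$. On the compact set $0\le y\le16$, $1\le w\le2$, the atomic $\partial_y\ln R$ is negative except at $(y,w)=(0,2)$, where its $y$ derivative is negative. For small $t/U$, the function $\partial_y\ln R$ therefore decreases from $\kappa\le0$ in a fixed neighborhood of that point, and it remains negative elsewhere by continuity.

Thus $R<R(0)$ for $0<u\le4$. For $u>4$ we have $R\le1/u<1/4<R(0)$. Consequently $f(0)-f(h)<\chi h^2/2$ for every $h\ne0$. Hence $V_c=1/\chi$, the only minimizer at $V_c$ is $h=0$, and the onset is continuous. At $T_*$ we have $R(0)=\frac13+O(t^2/U^2)$, which completes statement 5.
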